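\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[The Thurston metric on projective filling currents]{An elementary proof that the symmetrized Thurston metric extends to projective filling currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sapir extended the symmetrized Thurston metric on Teichm\"uller space to a complete, proper metric on the space of projective filling geodesic currents. We give a short proof of this theorem that uses only Bonahon's foundational results and standard facts about Fuchsian groups. An explicit description of metric balls takes the place of the theory of systoles of currents, and the trace identity in $\SL_2(\R)$ takes the place of Thurston's theory of extremal Lipschitz maps. We also give a short construction of filling currents that lie arbitrarily far from Teichm\"uller space.
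\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, oriented surface of genus at least $2$. In \cite{Thurston}, Thurston introduced an asymmetric metric on its Teichm\"uller space $\T(S)$. It can be written as
\[
 d(X,Y)=\sup_\alpha \log\frac{\ell_X(\alpha)}{\ell_Y(\alpha)},
\]
where $\alpha$ runs over the simple closed curves. The sum $d(X,Y)+d(Y,X)$ is called the symmetrized Thurston metric.

Bonahon \cite{Bon86,Bon88} placed closed curves and hyperbolic metrics in a single space $\C(S)$ of geodesic currents. This space carries an intersection form $i(\cdot,\cdot)$, and pairing a metric with a curve returns the length of the curve. In this way $\T(S)$ becomes a subset of the space $\PC_{fill}(S)$ of filling currents up to scale. The purpose of this note is to give a simpler proof of the following result of Sapir.

\begin{theorem}[Theorem 1.1, \cite{Sapir}]
\label{thm:main}
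The formula
\[
 d_{Th}([\mu],[\nu])=\sup_{\lambda}\log\frac{i(\nu,\lambda)}{i(\mu,\lambda)}+\sup_{\lambda}\log\frac{i(\mu,\lambda)}{i(\nu,\lambda)},
\]
with $\lambda$ running over the non-zero currents, defines a metric on $\PC_{fill}(S)$. This metric is complete, proper and invariant under the mapping class group. On $\T(S)$ it equals the symmetrized Thurston metric.
\end{theorem}

Apart from Bonahon's work, the proof in \cite{Sapir} rests on three substantial inputs. We assume none of them.

The first is the theory of systoles of currents, due to Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}, which is used for positivity, completeness and properness. We write $d_{Th}$ instead as the oscillation of a continuous function on a compact set. A ball is then cut out of that same compact set by non-strict linear inequalities, and properness follows at once.

The second is the main theorem of \cite{Thurston}, which identifies the supremum of length ratios with the best Lipschitz constant. It is used to pass from simple curves to all curves. We show instead that a non-simple curve can be written as $ab^{-1}$ in such a way that
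\[
 |\tr ab^{-1}|=|\tr a|\,|\tr b|+|\tr ba|
\]
in a given hyperbolic metric. In any other metric the inequality $\leq$ is automatic, so an induction on length applies. No Lipschitz map has to be constructed.

The third is Otal's theorem \cite{Otal90} that a current is determined by its intersection numbers with closed curves. For filling currents this is equivalent to the non-degeneracy of $d_{Th}$, so we prove it too. It comes from an exact identity for $i(\mu,g)+i(\mu,h)-i(\mu,gh)$.

\subsection{Connection to earlier work}
The oscillation formula says that $d_{Th}$ is Hilbert's projective metric on a cone of positive functions, as in Birkhoff \cite{Birkhoff}. The metric can also be obtained by restriction from the space of metric structures on $\pi_1(S)$ studied by Oreg\'on-Reyes \cite{OR} and by Cantrell and Reyes \cite{CR}. Jyothis and Mart\'inez-Granado \cite[Proposition 2.17]{JMG} give a short account of this embedding. They quote Otal's theorem for injectivity, and they obtain continuity from the compactness of $\PC(S)$, as we do.

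Recovering a cross-ratio as a limit of differences of lengths is an idea of Otal \cite{Otal90,Otal92}. Mart\'inez-Granado and D.~Thurston \cite{MGT} go further, and construct a current box by box from a suitable function on curves. Section \ref{sec:nondeg} is a direct derivation of a formula of this kind.

Replacing a non-simple curve by shorter ones is the strategy of \cite[Proposition 3.5]{Thurston}. There it is carried out by passing to a pair of pants and composing stretch maps with maps that collapse strips. That argument also needs \cite[Theorem 3.1]{Thurston}, whose proof combines an area-preserving diffeomorphism, almost-everywhere differentiability, Mostow's zooming argument and Poincar\'e recurrence. Of these we keep only the zooming, in Lemma \ref{lem:zoom}. Expressions with positive coefficients for the traces of non-simple curves appear in the work of D.~Thurston on skein algebras \cite{DThurston}; see also Le Guilloux \cite[Lemma 3.6]{LG}, who argues by induction on the number of self-intersections. What we add is an extremal choice of crossing, which gives the right signs by a short matrix computation (Lemma \ref{lem:split}), and its use for bounding length ratios (Lemma \ref{lem:induction}).

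\subsection{Distance to Teichm\"uller space}
We also recover the other two theorems from the introduction of \cite{Sapir}.

\begin{theorem}[Theorems 1.3 and 1.5, \cite{Sapir}]
\label{thm:far}
No quasi-isometry $\PC_{fill}(S)\to\T(S)$ restricts to a quasi-isometry of $\T(S)$. If a map $\PC_{fill}(S)\to\T(S)$ fixes $\T(S)$ pointwise, as the length-minimizing projection considered in \cite{Sapir} does, then there is no uniform bound on the diameters of its fibers.
\end{theorem}

We do not treat the refinement \cite[Theorem 11.1]{Sapir}, which places the large fibers over a prescribed thin part.

\subsection{Organization of the paper}
Section \ref{sec:background} lists the facts that we assume. Sections \ref{sec:welldef} through \ref{sec:proper} establish the assertions of Theorem \ref{thm:main} one at a time, and Section \ref{sec:far} contains the proof of Theorem \ref{thm:far}.

\section{Background}
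\label{sec:background}

Let $\Gamma=\pi_1(S)$. A point $X\in\T(S)$ is given, up to conjugacy, by a discrete, faithful, cocompact representation $\rho_X:\Gamma\to\PSL_2(\R)$. Every $g\neq1$ acts as a hyperbolic isometry, with a repelling fixed point $g^-$ and an attracting fixed point $g^+$ in $\partial\h$. We set
\[
 \tau_X(g)=|\tr\rho_X(g)|=2\cosh(\ell_X(g)/2).
\]
We use three standard facts. Only finitely many conjugacy classes have length below a given bound. The pairs $(g^-,g^+)$ are dense in $\partial\h\times\partial\h$. Lastly, for $X,Y\in\T(S)$ there is an orientation-preserving homeomorphism $\phi$ of $\partial\h$ with $\phi\circ\rho_X(g)=\rho_Y(g)\circ\phi$ for all $g$.

We call $g\neq1$ \textbf{simple} if its axis crosses none of its $\Gamma$-translates. This means that $g$ represents a power of a simple closed curve, so the condition does not depend on $X$.

Fix $X_0\in\T(S)$, and let $\Gamma$ act through $\rho_{X_0}$ on the space $\G$ of unoriented geodesics in $\h$. A \textbf{geodesic current} is a $\Gamma$-invariant, locally finite Borel measure on $\G$. The space $\C(S)$ of currents has the weak$^*$ topology, and $\PC(S)$ is the quotient of $\C(S)\setminus\{0\}$ by scaling. Each $g\neq1$ and each $X\in\T(S)$ determines a current, which we denote by the same letter. We assume the following results of Bonahon \cite{Bon86,Bon88}.
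\begin{enumerate}
 \item[(B1)] The intersection form $i:\C(S)\times\C(S)\to[0,\infty)$ is continuous, symmetric, bilinear and mapping class group invariant. The number $i(\mu,g)$ is the $\mu$-measure of any Borel fundamental domain for the action of $\langle g\rangle$ on the geodesics that cross the axis of $g$.
 \item[(B2)] The space $\PC(S)$ is compact, and the closed curves are dense in it.
 \item[(B3)] For $X\in\T(S)$ we have $i(X,g)=\ell_X(g)$, and $i(X,\lambda)>0$ for all $\lambda\neq0$. Moreover, $i(X,X)=\pi^2|\chi(S)|$.
\end{enumerate}
The value of $i(X,X)$ matters only in Section \ref{sec:far}. As in \cite{Sapir}, a current $\mu$ is \textbf{filling} if $i(\mu,\lambda)>0$ for all $\lambda\neq0$.

\subsection{Notation}
The map $[\lambda]\mapsto\lambda/i(X_0,\lambda)$ identifies $\PC(S)$ with
\[
 K=\{\lambda\in\C(S) : i(X_0,\lambda)=1\},
\]
which is therefore compact. For $x,y\in\partial\h$, we write $(x,y)$ for the open arc running counterclockwise from $x$ to $y$, and we use square brackets to include endpoints. For disjoint $I,J\subset\partial\h$, we write $I\times J$ for the set of geodesics with one endpoint in each. If $I$ and $J$ are open arcs with disjoint closures, then $I\times J$ is called a \textbf{box}. A box is relatively compact in $\G$, so it has finite measure for every current.

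\section{A well-defined pseudo-metric}
\label{sec:welldef}

\begin{lem}
\label{lem:pseudo}
The function $d_{Th}$ is a finite, mapping class group invariant pseudo-metric on $\PC_{fill}(S)$. If $d_{Th}([\mu],[\nu])=0$, then $i(\nu,\cdot)=i(t\mu,\cdot)$ for some $t>0$.
\end{lem}

\begin{proof}
For a filling current $\mu$, the function $f_\mu=\log i(\mu,\cdot)$ is continuous on $K$. Write $\osc f=\max_K f-\min_K f$. The ratios in the definition of $d_{Th}$ do not change when $\lambda$ is scaled, so
\begin{equation}
\label{eq:osc}
 d_{Th}([\mu],[\nu])=\osc(f_\nu-f_\mu).
\end{equation}
Now $\osc$ is a seminorm that vanishes exactly on the constants, and scaling $\mu$ adds a constant to $f_\mu$. This gives everything except invariance, which holds because a mapping class preserves $i$ and permutes the non-zero currents.
\end{proof}

\section{Non-degeneracy}
\label{sec:nondeg}

Together with Lemma \ref{lem:pseudo}, the next lemma shows that $d_{Th}$ is a metric.

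\begin{lem}[Otal]
\label{lem:otal}
A current $\mu$ is determined by the numbers $i(\mu,g)$, for $g\neq1$.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be the two components of $\partial\h\setminus\{g^-,g^+\}$, and let $J\subset I'$ be a half-open arc with endpoints $x$ and $gx$. By (B1),
\begin{equation}
\label{eq:period}
 i(\mu,g)=\mu(I\times J).
\end{equation}
The sets $\{g^-\}\times g^nJ$, for $n\geq0$, are disjoint, have equal measure and lie in a compact subset of $\G$. So they are null, and hence so is $\{g^-\}\times I'$. By symmetry, the geodesics sharing exactly one endpoint with the axis of $g$ form a null set.

Now suppose that $g^-,h^-,g^+,h^+$ are distinct and in counterclockwise order. Put
\[
 R=(g^-,h^-),\qquad E=(h^-,g^+),\qquad A=(g^+,h^+).
\]
The elements $u=gh$ and $v=hg$ map the closure of $A$ into $A$, and their inverses map the closure of $R$ into $R$. Thus $u^+,v^+\in A$ and $u^-,v^-\in R$. Since $u^\pm=gv^\pm$ and $v^\pm=hu^\pm$, the counterclockwise order of the eight fixed points is
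\[
 g^-,\ v^-,\ u^-,\ h^-,\ g^+,\ u^+,\ v^+,\ h^+.
\]
Let $A'=(u^+,v^+]$ and $R'=[v^-,u^-)$. We apply \eqref{eq:period} to $g$ with $J=A'$, to $h$ with $J=R'$, and to $u$ with $J=(h^-,uh^-]=E\setminus gE$. Dropping the null sets $\{h^-\}\times A'$ and $\{g^+\}\times R'$, we get
\begin{align*}
 i(\mu,g)&=\mu(R\times A')+\mu(E\times A'),\\
 i(\mu,h)&=\mu(A\times R')+\mu(E\times R'),\\
 i(\mu,gh)&=\mu\big((u^+,u^-)\times E\big)-\mu\big((u^+,u^-)\times gE\big)\\
 &=\mu(E\times A')+\mu(E\times R').
\end{align*}
In the last step we translated the second box by $g^{-1}$, which takes it to $(v^+,v^-)\times E$. Therefore
\[
 i(\mu,g)+i(\mu,h)-i(\mu,gh)=\mu(R\times A')+\mu(R'\times A).
\]

Replace $g,h$ by $g^n,h^n$. This does not change $R$ or $A$. The points $u^+,v^+,v^-,u^-$ now lie in $g^nA$, $h^nA$, $g^{-n}R$, $h^{-n}R$, respectively, so they tend to $g^+,h^+,g^-,h^-$. By dominated convergence,
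\[
 2\mu(R\times A)=\lim_{n\to\infty}\big(i(\mu,g^n)+i(\mu,h^n)-i(\mu,g^nh^n)\big).
\]
As pairs of fixed points are dense, every box is an increasing union of boxes of the form $R\times A$. So the measure of every box is determined. This determines $\mu$, because countably many boxes cover $\G$, and the boxes inside a given one generate its Borel sets and are closed under non-empty finite intersections.
\end{proof}

\section{Restriction to Teichm\"uller space}
\label{sec:restriction}

We must show that a bound $\ell_Y\leq L\ell_X$ for simple closed curves persists for all closed curves. Our tool is the identity
\begin{equation}
\label{eq:trace}
 \tr(ab^{-1})=\tr a\,\tr b-\tr(ba),\qquad a,b\in\SL_2(\R),
\end{equation}
which follows from $b+b^{-1}=(\tr b)\,\mathrm{Id}$. We first arrange that there is no cancellation on the right-hand side.

\begin{lem}
\label{lem:split}
Let $X\in\T(S)$, and suppose that $g\neq1$ is not simple. Then $g=ab^{-1}$, where $a$, $b$ and $ba$ are non-trivial elements of $\Gamma$ and
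\[
 \tau_X(g)=\tau_X(a)\,\tau_X(b)+\tau_X(ba).
\]
\end{lem}

\begin{proof}
We work in the preimage of $\rho_X(\Gamma)$ in $\SL_2(\R)$, where all traces have absolute value at least $2$. After conjugating, we can represent $g$ by $\diag(k,1/k)$ with $k>1$. For an element $a=(a_{ij})$ of this group, set
\[
 \delta(a)=-a_{12}a_{21}=1-a_{11}a_{22},
\]
and call $a$ a \emph{crossing} if $a_{11}$, $a_{22}$ and $\delta(a)$ are all positive. The axis of $g$ has endpoints $0$ and $\infty$. Since $g$ is not simple, some $a$ sends these to real numbers $a_{12}/a_{22}$ and $a_{11}/a_{21}$ of opposite signs. Then $\delta(a)(1-\delta(a))>0$, so $a$ or $-a$ is a crossing.

Thus crossings exist, and $\delta<1$ on all of them. Choose a crossing $a$ for which $4\delta(a)$ exceeds the supremum of $\delta$ over all crossings. Replacing $a$ by $g^na$ or by $a^{-1}$ gives a crossing with the same value of $\delta$. The first move multiplies $a_{11}/a_{22}$ by $k^{2n}$, and the second inverts this ratio. So we may assume that
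\[
 1\leq a_{11}/a_{22}\leq k.
\]
As $a_{11}a_{22}<1$, this gives $a_{11}^2<k$.

We have $\delta(a^2)=(\tr a)^2\delta(a)\geq4\delta(a)$, so $a^2$ is not a crossing. Its diagonal entries are $a_{11}^2-\delta(a)$ and $a_{22}^2-\delta(a)$, and the smaller of them cannot be positive. That is, $a_{22}^2-\delta(a)\leq0$. Setting $b=g^{-1}a$, we find
\[
 \tr(ba)=\tr(g^{-1}a^2)=\frac{a_{11}^2-\delta(a)}{k}+k\big(a_{22}^2-\delta(a)\big)<1.
\]
Since $|\tr(ba)|\geq2$, this trace is negative. The matrices $g$, $a$ and $b$ have positive diagonal entries, so \eqref{eq:trace} is the desired identity. Finally, $\delta$ is positive on $a$, $b$ and $ba$, so none of them is $\pm\mathrm{Id}$.
\end{proof}

\begin{lem}
\label{lem:induction}
Let $X,Y\in\T(S)$, $L\geq1$ and $0<\theta\leq1$. If the inequality
\[
 \tau_Y(g)\leq2\theta\cosh\big(L\,\ell_X(g)/2\big)
\]
holds for all simple $g$, then it holds for all $g\neq1$.
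\end{lem}

\begin{proof}
Suppose not, and take a counterexample $g$ of least $X$-length. Write $g=ab^{-1}$ as in Lemma \ref{lem:split}. Let $2x,2s,2t,2r$ be the $X$-lengths of $g,a,b,ba$. Then
\[
 \cosh x=\cosh(s+t)+\cosh(s-t)+\cosh r.
\]
In particular $s+t<x$ and $r<x$, so the inequality holds for $a$, $b$ and $ba$. The function $\cosh(Ly)/\cosh y$ is non-decreasing for $y\geq0$, as its logarithmic derivative is $L\tanh(Ly)-\tanh y$. Multiplying the last display by $\cosh(Lx)/\cosh x$ therefore gives
\begin{align*}
 \cosh(Lx)&\geq\cosh(L(s+t))+\cosh(L(s-t))+\cosh(Lr)\\
 &=2\cosh(Ls)\cosh(Lt)+\cosh(Lr).
\end{align*}
Now apply \eqref{eq:trace} in the metric $Y$. Since $\theta^2\leq\theta$,
\begin{align*}
 \tau_Y(g)&\leq\tau_Y(a)\,\tau_Y(b)+\tau_Y(ba)\\
 &\leq4\theta^2\cosh(Ls)\cosh(Lt)+2\theta\cosh(Lr)\leq2\theta\cosh(Lx).
\end{align*}
So $g$ is not a counterexample.
\end{proof}

The next lemma and the parameter $\theta$ serve only to show that $d\geq0$. A reader who takes it as known that Thurston's $d$ is a metric can skip both.

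\begin{lem}
\label{lem:zoom}
Let $X,Y\in\T(S)$ and $0<\theta<1$. Then $\tau_Y(g)>\theta\,\tau_X(g)$ for some $g\neq1$.
\end{lem}

\begin{proof}
Conjugate so that the boundary map $\phi$ fixes $\infty$. It is then an increasing function on $\R$. If $M>\phi(1)-\phi(0)$, the maximum of $\phi(x)-Mx$ on $[0,1]$ is attained at a point other than $1$. Conjugating by translations, we move this point and its image to $0$. Now $\phi(0)=0$, and $\phi(x)\leq Mx$ for all small $x>0$.

For $x>0$, let $Z(x)=\diag(\sqrt x,1/\sqrt x)$, which acts by $z\mapsto xz$. Take $x_n>0$ with $x_{n+1}/x_n\to0$, and put $y_n=\phi(x_n)$. By cocompactness, after passing to a subsequence there are $g_n\in\Gamma$ for which $P_n=\rho_X(g_n)Z(x_n)$ converges in $\PSL_2(\R)$. Then $Q_n=\rho_Y(g_n)Z(y_n)$ converges as well, because $Q_n(z)=\phi(P_n(z))$ for $z=0,1,\infty$.

Let $h_n=g_n^{-1}g_{n+1}$. Its images under $\rho_X$ and $\rho_Y$ are conjugate to
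\[
 Z(x_n/x_{n+1})\,P_n^{-1}P_{n+1}\qquad\text{and}\qquad Z(y_n/y_{n+1})\,Q_n^{-1}Q_{n+1}.
\]
Both $P_n^{-1}P_{n+1}$ and $Q_n^{-1}Q_{n+1}$ tend to the identity, so
\[
 \tau_X(h_n)=(1+o(1))\sqrt{x_n/x_{n+1}},\qquad \tau_Y(h_n)\geq(1-o(1))\sqrt{y_n/y_{n+1}}.
\]
In particular $h_n\neq1$ for large $n$. If the lemma failed, we would get
\[
 \frac{y_n}{x_n}\leq\big(\theta^2+o(1)\big)\frac{y_{n+1}}{x_{n+1}}.
\]
This forces $y_n/x_n\to\infty$, whereas $y_n/x_n\leq M$ for large $n$.
\end{proof}

\begin{lem}
\label{lem:restriction}
For all $X,Y\in\T(S)$, we have $d_{Th}([X],[Y])=d(X,Y)+d(Y,X)$.
\end{lem}

\begin{proof}
Let $L$ be the supremum of $\ell_Y/\ell_X$ over simple closed curves. It is finite by the compactness of $K$, and $\ell_Y(g)\leq L\ell_X(g)$ for all simple $g$.

Suppose $L<1$, so that $\cosh(Ly)/\cosh y$ is strictly decreasing for $y\geq 0$. Let $2m$ be the length of a shortest closed geodesic on $X$, and put $\theta=\cosh(Lm)/\cosh m<1$. Then $\tau_Y(g)\leq\theta\,\tau_X(g)$ for all simple $g$. Lemma \ref{lem:induction}, with $1$ in place of $L$, extends this to all $g\neq1$. This contradicts Lemma \ref{lem:zoom}.

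So $L\geq1$, and Lemma \ref{lem:induction} with $\theta=1$ gives $\ell_Y(g)\leq L\ell_X(g)$ for all $g\neq1$. By (B2) and the continuity of $i$, the supremum of $i(Y,\lambda)/i(X,\lambda)$ over all non-zero currents is then $L=e^{d(Y,X)}$. Exchanging $X$ and $Y$ handles the other summand.
\end{proof}

\section{Properness and completeness}
\label{sec:proper}

The following lemma finishes the proof of Theorem \ref{thm:main}.

\begin{lem}
\label{lem:proper}
Closed, bounded subsets of $(\PC_{fill}(S),d_{Th})$ are compact. In particular, $d_{Th}$ is complete.
\end{lem}

\begin{proof}
For $D\geq0$, let
\[
 B_D=\{\mu\in K : i(\mu,\lambda)\leq e^D\,i(\mu,\lambda')\text{ for all }\lambda,\lambda'\in K\}.
\]
This set is closed in $K$, so it is weak$^*$ compact. Taking $\lambda$ to be a multiple of $X_0$ makes the left side of the inequality positive, so every $\mu\in B_D$ is filling. Since $f_{X_0}=0$, equation \eqref{eq:osc} shows that $B_D$ is exactly the closed ball of radius $D$ about $[X_0]$.

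Because $i$ is continuous and $K$ is compact, the map $\mu\mapsto f_\mu$ is continuous from the weak$^*$ topology on filling currents to the uniform norm. By \eqref{eq:osc}, the ball $B_D$ is therefore compact for $d_{Th}$ as well. Every bounded set, and in particular every Cauchy sequence, lies in some $B_D$.
\end{proof}

\begin{rem}
The proof also shows that $d_{Th}$ induces the weak$^*$ topology. The identity map from the weak$^*$ topology to the metric topology is continuous, so it is a homeomorphism on each compact set $B_D$, and every $d_{Th}$-convergent sequence lies in one of these sets.
\end{rem}

\section{Currents far from Teichm\"uller space}
\label{sec:far}

Fix a simple closed curve $\alpha$, and consider the filling currents $\mu_n=X_0+n\alpha$ for $n\geq1$. As in \cite[Section 11]{Sapir}, we test them against a figure-eight curve, which cannot be short in any hyperbolic metric \cite{Hempel}.

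\begin{lem}
\label{lem:far}
There is a constant $C$ such that $d_{Th}([\mu_n],[X])\geq\frac12\log n-C$ for all $n\geq1$ and all $X\in\T(S)$.
\end{lem}

\begin{proof}
Let $D=d_{Th}([\mu_n],[X])$. By \eqref{eq:osc}, there is a $t>0$ with
\[
 t\,i(\mu_n,\cdot)\leq i(X,\cdot)\leq te^D\,i(\mu_n,\cdot).
\]
Using the first inequality twice, we get
\[
 2nt^2\ell_{X_0}(\alpha)\leq t^2\,i(\mu_n,\mu_n)\leq t\,i(X,\mu_n)\leq i(X,X)=\pi^2|\chi(S)|.
\]
Let $\beta$ be a fixed figure-eight curve in a pair of pants disjoint from $\alpha$. Lemma \ref{lem:split} gives $\tau_X(\beta)\geq6$, and so
\[
 1\leq\ell_X(\beta)\leq te^D\,i(\mu_n,\beta)=te^D\ell_{X_0}(\beta).
\]
Eliminating $t$ from the last two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Suppose that a quasi-isometry $\Phi:\PC_{fill}(S)\to\T(S)$ restricts to a quasi-isometry of $\T(S)$. The restriction is coarsely onto, so there are $X_n\in\T(S)$ with $\Phi(X_n)$ at bounded distance from $\Phi([\mu_n])$. Then $d_{Th}([\mu_n],[X_n])$ is bounded, contrary to Lemma \ref{lem:far}.

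Next, let $\Phi$ be any map to $\T(S)$ that fixes $\T(S)$ pointwise. Then $[\mu_n]$ and $\Phi([\mu_n])$ lie in the same fiber, and by Lemma \ref{lem:far} the distance between them tends to infinity.
\end{proof}

\end{document}
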